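\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\hslq}{U_q\widehat{sl}_2}
\newcommand{\slq}{U_qsl_2}
\newcommand{\ot}{\otimes}
\newcommand{\ve}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\begin{center}
{\large\bf On the regularity of the $R$-matrix of $\hslq$\\ at roots of unity}

\vspace{12pt}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Hakobyan and Sedrakyan proved that the universal $R$-matrix of $\hslq$,
acting on evaluation Verma modules and divided by a scalar, remains finite
when $q$ becomes a root of unity. The resulting operator solves the
Yang-Baxter equation, and it restricts to semicyclic modules whose parameters
lie on an algebraic curve. We give a short proof which uses no explicit
formula for the $R$-matrix. The regularity and the restriction each come from
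inverting a $2\times2$ matrix.

The proof treats roots of odd and even order together. It also bounds the
poles in the spectral parameter and gives a necessary and sufficient condition
for the restriction.
\end{abstract}

\section{Introduction}

A quantum affine algebra carries a universal $R$-matrix \cite{Dr}. For generic
$q$, its value on a pair of evaluation modules is a trigonometric solution of
the Yang-Baxter equation \cite{FR}.

At a root of unity this construction breaks down, because the coefficients of
the universal $R$-matrix have poles. Intertwining operators nevertheless exist
there. Those of cyclic modules give the weights of the chiral Potts model
\cite{BS,DJMM}, and those of semicyclic modules were studied in
\cite{GS,IU,HS92}. In both cases the parameters are restricted to an algebraic
curve.

The main theorem of Hakobyan and Sedrakyan \cite{HS} connects the two
situations. It says that on evaluation Verma modules of $\hslq$ all the
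singularities at roots of unity sit in one scalar factor, and that what
remains produces the semicyclic $R$-matrices. Their proof is an explicit
computation. It starts from the PBW basis and the infinite product formula of
Khoroshkin and Tolstoy \cite{KT}, uses the images of all root vectors in the
evaluation modules, sums the three resulting factors following \cite{KST}, and
separates the singular scalar from the middle factor. A basic hypergeometric
formula for the $R$-matrix on Verma modules was later derived from a
three-dimensional model \cite{Man}.

Our purpose is to prove the theorem without computing the $R$-matrix. An
intertwiner is determined by its values on generators of a module. So it can
acquire a denominator only if a denominator is needed to express some vector
through the generators. For two evaluation Verma modules the only denominators
needed are certain $2\times2$ determinants, and these do not vanish
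identically at a root of unity.

The closest earlier work is that of G\'omez and Sierra \cite{GS} and its
extension to a spectral parameter in \cite{HS92}. The recursion
\eqref{rec} below is theirs. They use it to find a formula for an intertwiner
from its relations with two of the generators, and they do not relate that
formula to the universal $R$-matrix. In \cite{HS92} the relations with the
other two generators are stated without a general proof, and the case of two
semicyclic modules is referred to the cyclic solution of \cite{DJMM}. Here the
recursion is applied to the universal $R$-matrix itself, only to control its
denominators. Then it need not be solved, and neither the remaining relations
nor the Yang-Baxter equation need be verified. The principle that a cyclic
vector excludes poles is familiar for the spectral parameter \cite{AK}; we
apply it to $q$. The use of $N$-th powers of the generators to obtain the
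curve comes from \cite{BS,GS,HS}.

In section 2 we describe the modules of $\slq$. In section 3 we state and
prove the theorem. The only result quoted in the proof is the existence of the
universal $R$-matrix for generic $q$, which the statement presupposes. We
also treat the Verma modules of the affine algebra itself. The last section
contains some consequences, and indicates the parts of \cite{HS} which are
not considered here.

\section{The modules of $\slq$}

\subsection{Verma modules}

The algebra $\slq$ has generators $E,F,K^{\pm1}$ and relations
\[
KEK^{-1}=q^2E,\qquad KFK^{-1}=q^{-2}F,\qquad
[E,F]=\frac{K-K^{-1}}{q-q^{-1}} .
\]
We write $K=q^H$ and $[i]=(q^i-q^{-i})/(q-q^{-1})$. The Verma module of
highest weight $\lambda$ depends only on $a=q^\lambda$, and we denote it by
$M_a$. It has a basis $v_0,v_1,\dots$ in which
\begin{equation}\label{verma}
Fv_i=v_{i+1},\qquad Kv_i=aq^{-2i}v_i,\qquad
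Ev_i=[i]\,\frac{aq^{1-i}-a^{-1}q^{i-1}}{q-q^{-1}}\,v_{i-1}.
\end{equation}
At first $q$ and $a$ are independent variables. Formulae \eqref{verma} can be
specialized to any nonzero complex values with $q^2\ne1$.

\subsection{Semicyclic modules}

Let $\ve$ be a root of unity with $\ve^2\neq1$, and let $N$ be the order of
$\ve^2$. For $q=\ve$ the coefficients in \eqref{verma} are $N$-periodic in
$i$. Hence $K^N=a^N$ on $M_a$, and $F^N$ commutes with the action of $\slq$.
For $\alpha\in\CC$ the semicyclic module is the quotient
\[
V_{a,\alpha}=M_a/(F^N-\alpha)M_a .
\]
The images of $v_0,\dots,v_{N-1}$ form its basis.

We shall also use the rule
\begin{equation}\label{binom}
(P+Q)^N=P^N+Q^N\qquad\mbox{if}\quad PQ=\ve^{\pm2}QP .
\end{equation}
It holds because the other terms of the expansion carry Gaussian binomial
coefficients, which vanish at a primitive $N$-th root of unity.

\section{The affine algebra $\hslq$}

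\subsection{The universal $R$-matrix on evaluation modules}

We follow the conventions of \cite{HS}. The algebra $\hslq$ has Chevalley
generators $E_k,F_k,K_k=q^{H_k}$, $k=0,1$, with comultiplication
\[
\Delta(E_k)=E_k\ot1+K_k^{-1}\ot E_k,\qquad
\Delta(F_k)=F_k\ot K_k+1\ot F_k,
\]
and $\Delta(K_k)=K_k\ot K_k$. The opposite comultiplication is denoted by
$\Delta'$. We put $c=H_0+H_1$, and $d$ is the grading element with
$[d,E_0]=0$, $[d,E_1]=E_1$.

The universal $R$-matrix (\cite{Dr}; see \cite{Tan} for the form over $\CC(q)$
and \cite{FR} for evaluation modules) is a series
\begin{equation}\label{univ}
\cR=\Big(\sum_{m,l\ge0}\Theta_{ml}\Big)\,
q^{\frac12H_0\ot H_0+c\ot d+d\ot c},\qquad\Theta_{00}=1\ot1,
\end{equation}
which satisfies, degree by degree,
\begin{equation}\label{axioms}
\cR\,\Delta(u)=\Delta'(u)\,\cR\quad(u\in\hslq),\qquad
\cR_{12}\cR_{13}\cR_{23}=\cR_{23}\cR_{13}\cR_{12}.
\end{equation}
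Here $\Theta_{ml}$ is a finite $\CC(q)$-linear combination of tensors
$e\ot e'$, where $e$ is a word with $m$ letters $E_0$ and $l$ letters $E_1$,
and $e'$ is a word with $m$ letters $F_0$ and $l$ letters $F_1$. We assume
nothing about the denominators of the coefficients.

The evaluation module $M_a(x)$ is the space $M_a$ with the action
\[
E_0=E,\quad F_0=F,\quad K_0=K,\qquad
E_1=xF,\quad F_1=x^{-1}E,\quad K_1=K^{-1}.
\]
The element $c$ acts on it by zero. We consider the algebra without $d$ on
such modules, and the last factor of \eqref{univ} becomes
$q^{\frac12H\ot H}$. Let
\[
W=M_a(x)\ot M_b(y),\qquad a=q^{\lambda_1},\quad b=q^{\lambda_2},\quad z=x/y .
\]
Put $v_{ij}=v_i\ot v_j$, and let $W_n$ be the span of the $v_{ij}$ with
$i+j=n$.

The factor $q^{\frac12H\ot H}$ multiplies $v_{ij}$ by
$q^{\lambda_1\lambda_2/2}a^{-j}b^{-i}q^{2ij}$. The term $\Theta_{ml}$ sends
$v_{ij}$ to $z^lv_{i-m+l,\,j+m-l}$ times an element of $\CC(q)[a^{\pm1},b^{\pm1}]$,
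and to zero if an index is negative. So only finitely many terms contribute to
each power of $z$. Thus $q^{-\lambda_1\lambda_2/2}\,\cR$ preserves each
finite-dimensional space $W_n$ and acts on it by a matrix over
$\CC(q,a,b)[[z]]$. On $W_0$ this matrix is a series $f(z)$ with $f(0)=1$.
The renormalized $R$-matrix is
\begin{equation}\label{norm}
R=R(z)=q^{-\lambda_1\lambda_2/2}f(z)^{-1}\,\cR|_W,\qquad Rv_{00}=v_{00}.
\end{equation}
This is the normalization of \cite{HS}, with the Cartan factor included. We
shall not need to know $f(z)$. Division by scalars does not affect
\eqref{axioms}, so
\begin{equation}\label{inter}
R\,\Delta(u)=\Delta'(u)\,R
\end{equation}
on $W$. For the same reason, on
$M_{a_1}(x_1)\ot M_{a_2}(x_2)\ot M_{a_3}(x_3)$ we have
\begin{equation}\label{YB}
R_{12}\Big(\frac{x_1}{x_2}\Big)R_{13}\Big(\frac{x_1}{x_3}\Big)
R_{23}\Big(\frac{x_2}{x_3}\Big)=
R_{23}\Big(\frac{x_2}{x_3}\Big)R_{13}\Big(\frac{x_1}{x_3}\Big)
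R_{12}\Big(\frac{x_1}{x_2}\Big)
\end{equation}
as power series in $x_1/x_2$ and $x_2/x_3$.

The theorem consists of the following three assertions, in which
\[
D_n=\prod_{k=0}^{n-1}(abq^{-2k}-z).
\]

\begin{itemize}
\item[(i)] {\it The matrix elements of $D_nR$ on $W_n$ belong to
$\ZZ[q^{\pm1},a,b,z]$. In particular, $R$ has a finite value at $q=\ve$ for
all nonzero complex $a,b,x,y$ such that}
\begin{equation}\label{reg}
z^N\ne(ab)^N .
\end{equation}

\item[(ii)] {\it This value satisfies \eqref{inter}. It satisfies \eqref{YB}
whenever \eqref{reg} holds for each of the three pairs of modules.}

\item[(iii)] {\it Let $q=\ve$ and assume \eqref{reg}. Then $R$ induces an
operator on $V_{a,\alpha}\ot V_{b,\beta}$ if and only if
\begin{equation}\label{cond}
\alpha(1-b^N)=\beta(1-a^N)=z^N\alpha(1-b^N).
\end{equation}
In particular it does so on the curve
\begin{equation}\label{curve}
\frac{\alpha}{1-a^N}=\frac{\beta}{1-b^N},\qquad z^N=1 .
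\end{equation}
The induced operators satisfy \eqref{inter} and \eqref{YB}.}
\end{itemize}

Condition \eqref{reg} is also imposed in \cite{HS} when passing to semicyclic
modules. We shall see in section 4 that it cannot be omitted from (i).

\subsection{Regularity at roots of unity}

Both $F_0$ and $E_1$ map $W_n$ to $W_{n+1}$. Denote the actions of
$\Delta(F_0)$ and $y^{-1}\Delta(E_1)$ by $A$ and $B$, and the corresponding
actions for $\Delta'$ by $A'$ and $B'$:
\begin{equation}\label{AB}
\begin{aligned}
A&=F\ot K+1\ot F,&\qquad B&=zF\ot1+K\ot F,\\
A'&=F\ot1+K\ot F,& B'&=zF\ot K+1\ot F .
\end{aligned}
\end{equation}
By \eqref{inter}, $RA=A'R$ and $RB=B'R$. By \eqref{verma},
\begin{equation}\label{matrix}
\begin{pmatrix}Av_{ij}\\ Bv_{ij}\end{pmatrix}=
\begin{pmatrix}bq^{-2j}&1\\ z&aq^{-2i}\end{pmatrix}
\begin{pmatrix}v_{i+1,j}\\ v_{i,j+1}\end{pmatrix}.
\end{equation}
The determinant of this matrix is $abq^{-2n}-z=D_{n+1}/D_n$, where $n=i+j$.
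Applying $R$ and using Cramer's rule, we get
\begin{equation}\label{rec}
\begin{aligned}
D_{n+1}Rv_{i+1,j}&=(aq^{-2i}A'-B')\,D_nRv_{ij},\\
D_{n+1}Rv_{i,j+1}&=(bq^{-2j}B'-zA')\,D_nRv_{ij}.
\end{aligned}
\end{equation}
The matrix elements of $A'$ and $B'$ lie in $\ZZ[q^{\pm1},a,b,z]$, and
$Rv_{00}=v_{00}$. So the first part of (i) follows by induction on $n$. If
$D_n$ vanishes at $q=\ve$, then $z=ab\ve^{-2k}$ for some $k$, which is excluded
by \eqref{reg}. This proves (i). By continuity, the same value is obtained
as the limit $q\to\ve$ with fixed weights $\lambda_1,\lambda_2$.

Now take any matrix element of \eqref{YB}, or of \eqref{inter} for a generator
$u$. It involves only finite sums, so by (i) it is an identity between rational
functions. Their denominators are products of monomials, of $q-q^{-1}$, and of
the polynomials $D_n$ for the pairs involved. None of these vanishes under the
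assumptions of (ii). So the identities remain true at $q=\ve$, and (ii) is
proved.

\subsection{Restriction to semicyclic modules}

Let $q=\ve$ and assume \eqref{reg}. Put $X=F^N\ot1$ and $Y=1\ot F^N$. Then
\[
V_{a,\alpha}\ot V_{b,\beta}=W/I,\qquad I=(X-\alpha)W+(Y-\beta)W .
\]
Rule \eqref{binom} applies to each of the four sums in \eqref{AB} and gives
\[
\begin{pmatrix}A^N\\ B^N\end{pmatrix}=
\begin{pmatrix}b^N&1\\ z^N&a^N\end{pmatrix}
\begin{pmatrix}X\\ Y\end{pmatrix},\qquad
\begin{pmatrix}A'^N\\ B'^N\end{pmatrix}=
\begin{pmatrix}1&a^N\\ z^Nb^N&1\end{pmatrix}
\begin{pmatrix}X\\ Y\end{pmatrix}.
\]
Hence $A^N,B^N,A'^N,B'^N$ act on $W/I$ as the scalars
\[
s=b^N\alpha+\beta,\quad t=z^N\alpha+a^N\beta,\quad
s'=\alpha+a^N\beta,\quad t'=z^Nb^N\alpha+\beta .
\]
The first of the two matrices is invertible by \eqref{reg}. So the pairs
$X-\alpha,\ Y-\beta$ and $A^N-s,\ B^N-t$ have the same linear span, and
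\[
I=(A^N-s)W+(B^N-t)W .
\]
For $w\in W$ we have, modulo $I$,
\[
\begin{aligned}
R(A^N-s)w&=(A'^N-s)Rw\equiv(s'-s)Rw,\\
R(B^N-t)w&=(B'^N-t)Rw\equiv(t'-t)Rw .
\end{aligned}
\]
Since $Rv_{00}=v_{00}\notin I$, it follows that $RI\subset I$ if and only if
$s=s'$ and $t=t'$. These two equations are \eqref{cond}.

The relation \eqref{inter} passes to the quotient. If \eqref{reg} and
\eqref{cond} hold for each pair among three semicyclic modules, then
$R_{12},R_{13},R_{23}$ all act on their tensor product, and \eqref{YB} passes
to the quotient as well. So (iii) holds, and the theorem is proved.

\subsection{Verma modules of the affine algebra}

It is also shown in \cite{HS} that $\cR$ has no singularity on the Verma
modules of $\hslq$ itself. Gavarini \cite{Gav} extended this to all untwisted
affine algebras at odd roots of unity, by way of the adjoint action of $\cR$.
The method of section 3.2 gives it directly.

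Take two such modules with highest vectors $v_\Lambda$ and $v_{\Lambda'}$. Let
$\mathcal O$ be the ring of complex Laurent polynomials in $q$,
$q^{\Lambda(H_k)}$, $q^{\Lambda'(H_k)}$, $k=0,1$. Let $L$ and $L'$ be the
$\mathcal O$-spans of the vectors obtained from $v_\Lambda$ and $v_{\Lambda'}$
by words in $F_0,F_1$. The Verma modules at $q=\ve$ are the specializations of
$L$ and $L'$. So it is enough to show that $S=q^{-(\Lambda,\Lambda')}\cR$
preserves $L\ot L'$.

We prove $S(v\ot L')\subset L\ot L'$ by induction on the length of the word
that produces $v$ from $v_\Lambda$. For $v=v_\Lambda$ all terms of
\eqref{univ} except $\Theta_{00}$ act by zero. Then $S$ multiplies
$v_\Lambda\ot w$, for a weight vector $w$, by a monomial in $\mathcal O$. For
the induction step, write
\[
F_kv\ot w=\Delta(F_k)(v\ot K_k^{-1}w)-v\ot F_kK_k^{-1}w
\]
and apply $S$. Since $S\Delta(F_k)=\Delta'(F_k)S$ and $\Delta'(F_k)$ preserves
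$L\ot L'$, both terms are sent into $L\ot L'$.

\section{Discussion}

The terms $\Theta_{m0}$ of \eqref{univ}, with the Cartan factor, make up the
universal $R$-matrix of $\slq$. So the case $z=0$ of the polynomial statement
in (i) gives the regularity of that $R$-matrix on Verma modules, which is
obtained in \cite{HS} by a separate calculation.

The poles in $z$ do occur. From \eqref{rec},
\[
Rv_{10}=\frac{(a-zb)\,v_{10}+(a^2-1)\,v_{01}}{ab-z},
\]
so (i) would be false without a condition such as \eqref{reg}.

The operator $R$ at $q=\ve$ is invertible if, besides \eqref{reg}, we have
$(zab)^N\neq1$. Indeed, the analogue of \eqref{matrix} for $A',B'$ has
determinant $1-zab\ve^{-2n}\ne0$, so $A'$ and $B'$ generate $W$ from $v_{00}$.
The image of $R$ contains $v_{00}$ and is stable under $A'$ and $B'$. Hence $R$
is onto, and so is bijective on each $W_n$. On the curve \eqref{curve} the two
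conditions coincide, and the induced intertwiner of semicyclic modules is an
isomorphism.

The proof did not require solving \eqref{rec}, but iterating it gives
\[
Rv_{ij}=\frac1{D_{i+j}}\,\prod_{k=0}^{i-1}(aq^{-2k}A'-B')\,
\prod_{l=0}^{j-1}(bq^{-2l}B'-zA')\;v_{00},
\]
where the order is immaterial because $A'$ and $B'$ commute. Up to conventions
this is the product formula of \cite{GS,HS92}. That formula is therefore the
renormalized universal $R$-matrix on Verma modules, for generic $q$ and at
roots of unity alike.

Besides its main theorem, the paper \cite{HS} contains a second result, that
$\hslq$ at a root of unity is autoquasitriangular in the sense of Reshetikhin
\cite{Res} (see also \cite{Gav}). It also contains a conjecture about fully
cyclic modules, which are not quotients of Verma modules. Neither statement is
used or proved here.

\end{document}
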